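# Sharp volume growth and the Poincaré inequality under nonnegative Lin–Lu–Yau curvature

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $G$ be a graph of maximum degree $d$ with nonnegative Lin–Lu–Yau curvature. We prove that every ball of radius $r$ has at most $C_d\,r^{\lfloor d/2\rfloor}$ vertices. This exponent is optimal for every $d$; the best previous one was $d-2$. We also prove a scale-invariant $L^p$ Poincaré inequality on every ball, which was an open problem. It implies that any two sets in a ball are joined nearby by the optimal order of edge-disjoint paths. Both theorems hold for weighted graphs of bounded geometry. In that class we show that volume doubling and diffusivity of the random walk are false.

## 1. Introduction

Chen, Liu and You [6] showed that positive Lin–Lu–Yau curvature forces a graph to be well connected. In particular, its edge-connectivity equals its minimum degree; see [12] for nonnegative curvature. Connectivity concerns only the smallest cuts. On a manifold, nonnegative Ricci curvature controls cuts at every location and scale, through the Poincaré inequality. It also controls volume, through the Bishop–Gromov inequality, and Ollivier [15, Problem L] asked for a discrete version of this. We study both questions.

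### Setting

Let $G=(V,E)$ be a connected simple graph with at least two vertices, graph distance $\rho$ and closed balls $B(o,r)$. It carries edge weights $c_{xy}=c_{yx}>0$ and vertex weights $m(x)\ge\sum_{y\sim x}c_{xy}$. Put
$$q(x,y)=\frac{c_{xy}}{m(x)},\qquad \Delta f(x)=\sum_{y\sim x}q(x,y)\bigl(f(y)-f(x)\bigr).$$
Then $P=I+\Delta$ is a reversible Markov kernel. Throughout, $d\ge2$ is an integer such that
$$q(x,y)\ge 1/d\quad\text{whenever }x\sim y.$$
In particular all degrees are at most $d$. We say that $G$ has *bounded geometry* if also $1\le m\le K$ for a constant $K$. An *unweighted* graph of maximum degree at most $d$ is the case $c=1$, $m=\deg$, $K=d$.

We write $\partial U$ for the set of edges with exactly one end in $U$. The symbols $m(U)$, $c(\partial U)$ and $q(x,U)$ denote the corresponding sums, and $|\nabla u|(xy)=|u(x)-u(y)|$. "Lipschitz" always means 1-Lipschitz. A Lipschitz function satisfies $|\Delta f|\le1$.

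We say that $G$ has *nonnegative curvature* if
$$f\text{ Lipschitz},\quad x\sim y,\quad f(y)=f(x)+1\quad\Longrightarrow\quad\Delta f(y)\le\Delta f(x).\tag{C}$$
By Münch and Wojciechowski [14, Theorem 2.1], this says that every edge has nonnegative Lin–Lu–Yau curvature. It is equivalent to nonnegative Ollivier curvature of the lazy walk.

### Previous results

**Growth.** Salez [16] proved that bounded-degree expanders cannot have nonnegative curvature. Brena, Hutchcroft and Münch [3] proved polynomial growth, with exponent $O(d^3)$, for transitive graphs. Zhou [17] proved subexponential growth in general. Polynomial growth in general is now known:

- Bai, Cheng and Hua [1] obtained the exponent $\lfloor3d/2\rfloor-2$, and the sharp exponent $\lfloor d/2\rfloor$ for bipartite graphs.
- Ding, Liu and Zhou [8] obtained the exponent $d-2$ for $d\ge3$. They also report a proof of polynomial growth announced by Brena, Hutchcroft and Münch.

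**Poincaré inequality and doubling.** Münch [13] proved a global isoperimetric inequality, extended in [3]. It involves the entire boundary of a set, rather than the part near a given ball. The Poincaré inequality is stated as open in [2]. Volume doubling is conjectured in [1], and diffusivity in [3]. For the different curvature notion of Bakry and Émery, doubling and the Poincaré inequality were proved by Guo, Huang and Huang [9].

### New results

**Theorem 1 (sharp growth).** *If $G$ has bounded geometry and nonnegative curvature, then*
$$|B(o,r)|\le C(d,K)\,r^{\lfloor d/2\rfloor}\qquad\text{for all }o\in V,\ r\ge1.$$
*In particular, for unweighted graphs the constant depends only on the maximum degree.*

The lattice $\mathbb Z^{\lfloor d/2\rfloor}$ shows that the exponent is optimal. The theorem is new for every $d\ge5$. It implies, by the Nash-Williams criterion, that nonnegatively curved unweighted graphs of maximum degree at most five are recurrent. This fails for degree six, as $\mathbb Z^3$ shows.

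**Theorem 2 (Poincaré inequality).** *Let $G$ have nonnegative curvature. Let $o\in V$, $r\ge1$ and $1\le p<\infty$, and let $E^*$ be the set of edges with both ends in $B(o,9\sqrt d\,r)$. Then every $u:V\to\mathbb R$ satisfies*
$$\min_{t\in\mathbb R}\sum_{x\in B(o,r)}m(x)\,|u(x)-t|^p\le(28\,p\,d\,r)^p\sum_{e\in E^*}c_e\,|\nabla u|(e)^p.$$

No bound on $m$ and no doubling is assumed. Taking $p=1$ and $u$ an indicator function, Menger's theorem gives connectivity at every scale.

**Corollary.** *In an unweighted graph of nonnegative curvature, any disjoint sets $A_1,A_2\subseteq B(o,r)$ are joined inside $B(o,9\sqrt d\,r)$ by at least*
$$\frac{\min\{m(A_1),m(A_2)\}}{28\,d\,r}$$
*edge-disjoint paths.*

Lattices show that the order $1/r$ is optimal.

Delmotte [7] proved that doubling and the $L^2$ Poincaré inequality together are equivalent to two-sided Gaussian bounds for the lazy walk, and to the parabolic Harnack inequality. Under doubling, the dilation factor in the Poincaré inequality is immaterial by the covering argument of [11]. Theorem 2 therefore shows that, in nonnegative curvature, both properties are equivalent to doubling alone. However, doubling can fail.

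**Theorem 3 (failure of doubling).** *There is an infinite weighted graph with bounded geometry, degrees at most $8$ and nonnegative curvature, and a vertex $o$, such that*
$$\sup_{r\ge1}\frac{|B(o,2r)|}{|B(o,r)|}=\infty\qquad\text{and}\qquad\sup_{t\ge1}\frac{\mathbb E_o\,\rho(o,X_t)}{\sqrt t}=\infty,$$
*where $(X_t)$ is the Markov chain with kernel $P$.*

The doubling and diffusivity conjectures of [1, 3] are stated for unweighted graphs, and we do not settle them. Theorem 3 shows that no argument valid for all bounded weights can prove them.

## 2. Proof of the Poincaré inequality

For a Lipschitz function $f$ and $\theta\in[0,1]$, the function $f_\theta=\lfloor f+\theta\rfloor$ is Lipschitz and integer valued, and
$$f=\int_0^1f_\theta\,d\theta.\tag{1}$$
This gives the standard fact that $I+\frac12\Delta$ preserves Lipschitz functions. Indeed, by (1) we may assume $f$ is integer valued. For $x\sim y$ we need
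$$f(y)-f(x)+\tfrac12\bigl(\Delta f(y)-\Delta f(x)\bigr)\le1.$$
If $f(y)-f(x)=1$ this is (C). Otherwise it follows from $|\Delta f|\le1$.

Fix $o$, $r$ and $p$. We first show that one side of any cut carries a superharmonic function of slope one near $o$. The idea of solving an equation on a separator and extending by distance functions comes from [10, 13]. We add a two-sided obstacle, which makes the conclusion local.

**Lemma 4.** *Let $\emptyset\ne W\subsetneq V$, and let $\Sigma$ be the set of ends of edges in $\partial W$. There are $\Omega\in\{W,V\setminus W\}$ and a Lipschitz function $f$ such that:*

1. *$f(o)\le0$, and $f\ge-2r$ on $\Omega\cup\Sigma$;*
2. *$\Delta f(x)\le0$ for every $x\in\Omega$ with $f(x)<2r$;*
3. *every $x\in\Omega\setminus\Sigma$ has a neighbour $x^-$ with $f(x^-)=f(x)-1$.*

*Proof.* Put $V_+=V\setminus(W\cup\Sigma)$ and $V_-=W\setminus\Sigma$. Let $\mathcal F$ be the set of functions $g:\Sigma\to[-2r,2r]$ that are Lipschitz for $\rho$. Extend $g\in\mathcal F$ by
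$$\bar g(x)=\begin{cases}\min_{z\in\Sigma}\bigl(g(z)+\rho(x,z)\bigr),&x\in V_+\cup\Sigma,\\ \max_{z\in\Sigma}\bigl(g(z)-\rho(x,z)\bigr),&x\in V_-\cup\Sigma.\end{cases}$$
Both formulas equal $g$ on $\Sigma$, and no edge joins $V_+$ to $V_-$. Hence $\bar g$ is Lipschitz. Only the finitely many $z$ with $\rho(x,z)\le\rho(x,\Sigma)+4r$ matter in these formulas.

Let $Tg$ be the restriction of $\bar g+\frac12\Delta\bar g$ to $\Sigma$, truncated to $[-2r,2r]$. The map $T:\mathcal F\to\mathcal F$ is order preserving and continuous for pointwise convergence. Its iterates from the constant $-2r$ therefore increase to a fixed point $g$. Put $f=\bar g$. For $z\in\Sigma$, the equation $Tg=g$ gives
$$f(z)<2r\ \Rightarrow\ \Delta f(z)\le0,\qquad f(z)>-2r\ \Rightarrow\ \Delta f(z)\ge0.$$

Suppose $f(o)\le0$, and take $\Omega=V\setminus W$. Property 1 is clear, as is property 2 on $\Sigma$. For $x\in V_+$ choose $z\in\Sigma$ with $f(x)=f(z)+\rho(x,z)$. Along a geodesic from $z$ to $x$, the function $f$ increases by one at each step. This gives property 3. If $f(x)<2r$, then $f(z)<2r$, and (C) gives $\Delta f(x)\le\Delta f(z)\le0$.

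If $f(o)>0$, the same argument applies to $-f$ and $\Omega=W$. ∎

**Lemma 5.** *For every $W\subseteq V$ there is $\Omega\in\{W,V\setminus W\}$ such that every $\varphi\ge0$ vanishing outside $\Omega$ satisfies*
$$\sum_{x\in B(o,r)}m(x)\varphi(x)^p\le(28pdr)^p\sum_{e\in E^*}c_e|\nabla\varphi|(e)^p.\tag{2}$$

*Proof.* If $W$ is $\emptyset$ or $V$, take $\Omega=\emptyset$. Otherwise take $\Omega$ and $f$ from Lemma 4. Put
$$\delta=\frac1{2\sqrt d},\qquad\xi=2r-f-\delta\rho(o,\cdot),\qquad\psi=\max(\xi,0),\qquad D=\{x\in\Omega:\xi(x)>0\}.$$
By property 1,
$$\Omega\cap B(o,r)\subseteq D\subseteq B(o,8\sqrt d\,r).$$
So every edge meeting $D$ lies in $E^*$. Both ends of such an edge lie in $\Omega\cup\Sigma$, where $\psi\le4r$.

Let $\chi=\varphi^p$, and define $X,Y\ge0$ by
$$X^p=\sum_{x\in D}m(x)\chi(x),\qquad Y^p=\sum_{e\text{ meeting }D}c_e|\nabla\varphi|(e)^p.$$
It suffices to show $X\le28pdrY$.

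The function $\psi\chi$ is supported in $D$, and $\Delta f\le0$ on $D$. Summation by parts gives
$$0\le-\sum_xm(x)\psi(x)\chi(x)\Delta f(x)=\sum_{xy\in E}c_{xy}\bigl(\psi\chi(x)-\psi\chi(y)\bigr)\bigl(f(x)-f(y)\bigr).\tag{3}$$
Only edges meeting $D$ contribute. Call the edges $xx^-$ with $x\in D\setminus\Sigma$ *special*; they are distinct for distinct $x$. Write every edge meeting $D$ as $xy$ with $x\in D$, taking $y=x^-$ on special edges. Its term in (3) is $c_{xy}$ times
$$\chi(x)\bigl(\psi(x)-\psi(y)\bigr)\bigl(f(x)-f(y)\bigr)+\psi(y)\bigl(\chi(x)-\chi(y)\bigr)\bigl(f(x)-f(y)\bigr).\tag{4}$$

*First terms of (4).* Put $s=f(x)-f(y)$. We have $\psi(x)-\psi(y)=\tau(\xi(x)-\xi(y))$ for some $\tau\in[0,1]$, so
$$\bigl(\psi(x)-\psi(y)\bigr)s\le\tau(-s^2+\delta|s|)\le\delta^2/4.$$
On a special edge $s=1$ and $\xi(y)\ge\xi(x)+1-\delta>0$. There the left side is at most $-(1-\delta)$.

Each $x\in D\cap\Sigma$ has a neighbour outside $\Omega$, where $\varphi=0$. Hence $\sum_{D\cap\Sigma}m\chi\le dY^p$. Since $c_{xx^-}\ge m(x)/d$, the first terms contribute at most
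$$\frac{\delta^2}4X^p-\frac{1-\delta}d\bigl(X^p-dY^p\bigr)\le-\frac{X^p}{2d}+Y^p.$$

*Second terms of (4).* We have
$$|\chi(x)-\chi(y)|\le p\bigl(\varphi(x)+|\nabla\varphi|(xy)\bigr)^{p-1}|\nabla\varphi|(xy).$$
By the inequalities of Hölder and Minkowski, these terms contribute at most $4rp(X+Y)^{p-1}Y$.

Thus (3) gives $X^p\le10pdr(X+Y)^{p-1}Y$. If $X\le pY$ we are done. Otherwise $(X+Y)^{p-1}\le eX^{p-1}$, and $X\le10e\,pdrY\le28pdrY$. ∎

*Proof of Theorem 2.* Let $I_+$ be the set of $t\in\mathbb R$ for which (2) holds with $\varphi=(u-t)_+$. Define $I_-$ in the same way with $\varphi=(t-u)_+$. Both sets are closed and nonempty. By Lemma 5 with $W=\{u\le t\}$, they cover $\mathbb R$. Since $\mathbb R$ is connected, they have a common point $t$. Add the two inequalities and use
$$|\nabla(u-t)_+|^p+|\nabla(t-u)_+|^p\le|\nabla u|^p.\qquad∎$$

## 3. Proof of the sharp growth bound

In this section $G$ has bounded geometry and nonnegative curvature, and $k=\lfloor d/2\rfloor$.

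We encode each vertex by the branching choices along a canonical geodesic. The ordered tree and the test function $f-\mathbf 1_L$ below are due to Bai, Cheng and Hua [1], who use one root and a distance function. Two further steps give the sharp exponent. First, we average the branching bound over the endpoints, so that each edge is counted only once. Second, we replace the distance function by functions that are almost superharmonic at the roots.

### 3.1. Averaged branching

Let $U,S$ be finite nonempty sets and $R$ an integer with $\rho(x,y)\le R$ for all $x\in S$, $y\in U$. We consider a Lipschitz function $f$ and a map $s:U\to S$ such that
$$f(y)-f(s(y))=\rho(s(y),y)\qquad\text{for all }y\in U.\tag{5}$$

**Lemma 6.** *If $f$ is integer valued and (5) holds, there is $b:U\to\{0,1,\dots,3d\}$ such that*
$$|\{y\in U:b(y)\le j\}|\le|S|(R+1)^{j+1}\qquad\text{for all integers }j\ge0,\tag{6}$$
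$$\sum_{y\in U}m(y)b(y)\le\Bigl(\frac d2-1\Bigr)m(U)+\frac{3d}2c(\partial U)+m(S)+d\sum_{y\in U}m(y)\Delta f(s(y)).\tag{7}$$

*Proof.* **The forest.** Call a path *ascending* if $f$ increases by one at each step. Ascending paths are geodesics. Let $T$ be the set of vertices reached by ascending paths from $S$, including paths of length zero. By (5), $U\subseteq T$.

Fix a linear order on $V$ that lists the vertices of $S$ by nondecreasing value of $\Delta f$. For two paths, write $\gamma\lhd\gamma'$ if they differ at some position present in both, and $\gamma$ has the smaller vertex at the first such position. This relation is transitive and asymmetric.

For $y\in T$ there are finitely many ascending paths from $S$ to $y$, and none is a proper prefix of another. Let $\gamma_y$ be the least one. A prefix of $\gamma_y$ ending at $z$ equals $\gamma_z$, since otherwise replacing it would give a smaller path to $y$. So these paths form a forest on $T$ with roots in $S$. By the choice of order, the root $x$ of $y\in U$ satisfies
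$$\Delta f(x)\le\Delta f(s(y)).\tag{8}$$

The *rank* of a non-root vertex is the number of smaller children of its parent. Let $b(y)$ be the sum of the ranks along $\gamma_y$. A vertex is determined by its root and its sequence of ranks. There are $\binom{t+j}j\le(t+1)^j$ sequences of $t$ nonnegative integers with sum at most $j$. Summing over $0\le t\le R$ gives (6).

**The branching bound.** Put $L_y=\{z\in T:\gamma_z\lhd\gamma_y\}$. Suppose $z\in L_y$, $z'\sim z$ and $f(z')=f(z)+1$. Then $\gamma_{z'}$ equals or precedes the path $\gamma_zz'$, so $z'\in L_y$. Hence $f$ changes by $0$ or $-1$ along every edge leaving $L_y$, and $f-\mathbf 1_{L_y}$ is Lipschitz.

Let $y'$ be a child of $y$ of rank $j$. The set $L_{y'}$ contains neither $y$ nor $y'$. It contains $L_y$, and also the $j$ smaller children of $y$, which are not in $L_y$. Applying (C) to $f-\mathbf 1_{L_{y'}}$ gives
$$\Delta f(y')-q(y',L_{y'})\le\Delta f(y)-q(y,L_y)-\frac jd.$$
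Sum this along $\gamma_y$ and use (8). For $y\in U$ we get
$$\frac{b(y)}d\le\Delta f(s(y))-\Delta f(y)+q(y,L_y).\tag{9}$$
In particular $b\le3d$.

**Averaging.** Multiply (9) by $m(y)$ and sum over $U$. Edges inside $U$ cancel in $\sum_Um\Delta f$, so $-\sum_Um\Delta f\le c(\partial U)$.

Consider the sum
$$\sum_{y\in U}m(y)q(y,L_y)=\sum_{y\in U}\ \sum_{z\in L_y,\ z\sim y}c_{yz}.$$
Since $\lhd$ is asymmetric, it counts each edge meeting $U$ at most once. These edges have total weight at most $\frac12(m(U)+c(\partial U))$. Forest edges are never counted. Each $y\in U\setminus S$ has its own parent edge, of weight at least $m(y)/d$. Therefore
$$\sum_{y\in U}m(y)q(y,L_y)\le\frac{m(U)+c(\partial U)}2-\frac{m(U)-m(S)}d,$$
and (7) follows. ∎

Taking $S=\{o\}$, $U=B(o,r)$ and $f=\rho(o,\cdot)$ gives the crude bound
$$|B(o,r)|\le(r+1)^{3d+1}.\tag{10}$$

**Proposition 7.** *Let $f$ be a real-valued Lipschitz function satisfying (5), with $\Delta f(s(y))\le\frac1{4d}$ for all $y\in U$. Then*
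$$m(U)\le6d\,c(\partial U)+4dK|S|(R+1)^k.$$

*Proof.* Every rounding $f_\theta$ satisfies (5), because distances are integers. By (1), some $\theta$ satisfies
$$\sum_{y\in U}m(y)\Delta f_\theta(s(y))\le\frac{m(U)}{4d}.$$
Apply Lemma 6 to this $f_\theta$. By (6), the set $\{b\le k-1\}$ has measure at most $K|S|(R+1)^k$. So (7) gives
$$k\bigl(m(U)-K|S|(R+1)^k\bigr)\le\Bigl(\frac d2-\frac34\Bigr)m(U)+\frac{3d}2c(\partial U)+K|S|.$$
Now use $k-\frac d2+\frac34\ge\frac14$ and $k+1\le d$. ∎

### 3.2. Two consequences of the crude bound

**Lemma 8.** *For every $\varepsilon>0$ there is $n=n(d,K,\varepsilon)$ such that every Lipschitz $u$ admits a function $\tilde u$ with $|\tilde u-u|\le n$ and $|\Delta\tilde u|\le\varepsilon$.*

*Proof.* Put $\tilde u=\frac1n\sum_{i=0}^{n-1}P^iu$. Then $|\tilde u-u|\le n$ and $\Delta\tilde u=(P^nu-u)/n$. The Varopoulos–Carne bound [5] states that
$$P^n(x,y)\le2\sqrt{m(y)/m(x)}\;e^{-\rho(x,y)^2/(2n)}.$$
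Together with (10), it gives
$$|\Delta\tilde u(x)|\le\frac1n\sum_yP^n(x,y)\rho(x,y)\le\frac\varepsilon2+2\sqrt K\,(n+1)^{3d+1}e^{-\varepsilon^2n/8}.$$
This is at most $\varepsilon$ for large $n$. ∎

**Lemma 9.** *Let $\Lambda,L_0$ be positive integers and $N=2(4\Lambda)^{3d+1}$. There is $C_0=C_0(d,\Lambda,L_0)$ with the following property. For every $o\in V$ there are $w\in B(o,C_0)$, an integer $L\in[L_0,C_0]$ and a set $Z\subseteq B(w,\Lambda L)$ such that $|Z|\le N$ and every vertex of $B(w,\Lambda L)$ is within distance $L$ of $Z$.*

*Proof.* Put $L_i=(4\Lambda)^iL_0$. Choose $I$ so large that $N^I>(2\Lambda L_I+1)^{3d+1}$, and let $C_0=2\Lambda L_I$.

Suppose the conclusion fails. Take $w\in B(o,C_0)$ and $1\le i\le I$. A maximal subset of $B(w,\Lambda L_i)$ with pairwise distances greater than $L_i$ has more than $N$ points. The balls of radius $L_i/2=2\Lambda L_{i-1}$ around these points are disjoint and lie in $B(w,2\Lambda L_i)$.

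By induction on $i$, we get $|B(w,2\Lambda L_i)|\ge N^i$ whenever this ball lies in $B(o,C_0)$. For $w=o$ and $i=I$ this contradicts (10). ∎

### 3.3. Proof of Theorem 1

Set $\varepsilon=1/(8d)$ and $\Lambda=48d$. Take $n$ from Lemma 8 and $N$ from Lemma 9, and set $L_0=\max(n,48dN)$. Given $o$, take $w,L,Z$ from Lemma 9 and put $S=B(w,\Lambda L)$. The numbers $N$, $L$, $|S|$ and $\rho(o,w)$ are bounded in terms of $d$ and $K$. By (10), we may assume that $r$ is a large integer.

**Step 1: a ball with small boundary.** For every integer $t$,
$$m(B(o,t+1))\ge m(B(o,t))+c(\partial B(o,t)).$$
For large $r$, (10) rules out growth by the factor $1+\frac1{24d}$ at every $t\in[r,2r)$. So some ball $B=B(o,t)$ with $r\le t<2r$ satisfies $c(\partial B)\le m(B)/(24d)$.

**Step 2: a partition with small boundary.** For a shift $a\in\{0,\dots,L-1\}$, partition the vertices $y\in B$ according to the vector
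$$\left(\left\lfloor\frac{\rho(z,y)-\rho(w,y)+a}{L}\right\rfloor\right)_{z\in Z}.$$
There are at most $(2\Lambda+1)^N$ classes.

Each numerator changes by at most $2$ when $y$ moves along an edge. So a given edge inside $B$ joins different classes for at most $2N$ shifts. The edges inside $B$ have total weight at most $m(B)/2$. Hence, for some shift, those joining different classes have total weight at most $Nm(B)/L$. For this shift the classes $U$ satisfy
$$\sum_Uc(\partial U)\le c(\partial B)+\frac{2N}Lm(B)\le\frac{m(B)}{12d}.\tag{11}$$

**Step 3: a function for each class.** We use contact points, in the spirit of the Alexandrov–Bakelman–Pucci method (compare [4]). Fix a class $U$ and $y_0\in U$. Let $u=\rho(\cdot,y_0)$, take $\tilde u$ from Lemma 8, and put
$$h=\varepsilon\rho(w,\cdot)-\tilde u.$$
Then $\Delta h\le2\varepsilon=\frac1{4d}$. For $y\in U$, let $s(y)$ minimize $H_y=h+\rho(\cdot,y)$ over $S$.

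We claim that all neighbours of $s(y)$ lie in $S$. The function
$$x\mapsto\bigl(\rho(x,y)-\rho(w,y)\bigr)-\bigl(\rho(x,y_0)-\rho(w,y_0)\bigr)$$
has absolute value at most $L$ on $Z$, because $y$ and $y_0$ lie in the same class. It changes by at most $2$ along an edge, so its absolute value is at most $3L$ on $S$. Therefore, for $x\in S$,
$$H_y(x)-H_y(w)\ge\varepsilon\rho(w,x)-3L-2n\ge\varepsilon\rho(w,x)-5L.$$
Thus $\rho(w,s(y))\le40dL<\Lambda L$, which proves the claim.

Define the Lipschitz function
$$f(x)=\max_{y\in U}\bigl(H_y(s(y))-\rho(x,y)\bigr).$$
By the minimality of $s(y)$ we have $f\le h$ on $S$. The term indexed by $y$ shows that $f(s(y))\ge h(s(y))$. So $f$ touches $h$ from below at $s(y)$, and the claim gives
$$\Delta f(s(y))\le\Delta h(s(y))\le\frac1{4d}.$$
Moreover $f(y)\ge H_y(s(y))=f(s(y))+\rho(s(y),y)$. Since $f$ is Lipschitz, (5) holds.

**Step 4: summation.** Apply Proposition 7 to each class, with $R=2r+\rho(o,w)+\Lambda L$. Summing and using (11), we get
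$$m(B)\le\tfrac12m(B)+4dK(2\Lambda+1)^N|S|(R+1)^k.$$
Hence $|B(o,r)|\le m(B)\le C(d,K)\,r^k$. ∎

## 4. Failure of doubling and diffusivity

We construct a half-strip that widens very slowly, but exponentially over long stretches.

### 4.1. Column profiles

A *profile* with $n$ rows is a pair of sequences
$$u_1>\dots>u_n=0,\qquad0=v_1<\dots<v_n.$$
They will be the probabilities of moving up and down. The *law* of the profile is the probability vector $\nu$ on $\{1,\dots,n\}$ with $\nu_zu_z=\nu_{z+1}v_{z+1}$ for $z<n$.

Put $\alpha_z=\frac14(1+2^{-z})$ and $\beta_z=\frac14(1-2^{1-z})$. Define profiles
$$\begin{aligned}A_n\ (n\ge2):&\quad u=(\alpha_1,\dots,\alpha_{n-2},\tfrac1{10},0),&v&=(\beta_1,\dots,\beta_{n-2},\tfrac13,\tfrac25),\\A_n'\ (n\ge1):&\quad u=(\alpha_1,\dots,\alpha_{n-1},0),&v&=(\beta_1,\dots,\beta_{n-1},\tfrac4{15}),\end{aligned}$$
where $v_1$ is always replaced by $0$. Let $A_1=A_1'$. To a real number $\sigma=n+\tau\ge1$, with $n$ an integer and $0\le\tau<1$, assign the profile $(1-\tau)A_n+\tau A_n'$. We need three facts.

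- **(F1)** All nonzero entries of these profiles lie in $[\frac1{10},\frac25]$.
- **(F2)** The numbers $\sigma\nu_z$ lie between two positive absolute constants. Indeed, $\nu_{z+1}/\nu_z=(1+2^{-z})/(1-2^{-z})$ for $z\le n-3$, and the infinite product of these ratios converges. The at most two remaining ratios lie in $[\frac14,4]$.
- **(F3)** The law of $A_{n+1}$ is obtained from that of $A_n'$ by dividing the mass of row $n$ between rows $n$ and $n+1$ in the ratio $4:1$. This follows from $\frac1{10}\big/\frac25=\frac14$ and $\frac45\cdot\frac13=\frac4{15}$.

### 4.2. The graph and its weights

Let $1\ge\lambda_0\ge\lambda_1\ge\dots>0$ be small numbers, chosen below. Put
$$\sigma_0=1,\qquad\sigma_{x+1}=(1+\lambda_x)\sigma_x.$$
We will have $\sigma_{x+1}-\sigma_x<1$. The vertices are the integer pairs $(x,z)$ with $x\ge0$ and $1\le z\le\lfloor\sigma_x\rfloor$. Two distinct vertices are adjacent when both coordinates differ by at most one. Column $x$ carries the profile assigned to $\sigma_x$, with law $\nu^x$.

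We couple $\nu^x$ and $\nu^{x+1}$ as follows. Let $(u,v)$ be the profile of column $x$, with $n$ rows. Put $a_0=0$, $a_z=\nu^x_zu_z$ and $g_z=\sum_{i\le z}(\nu_i^x-\nu_i^{x+1})$. For $1\le z\le n$ set
$$\pi_x(z,z+1)=a_z+g_z,\qquad\pi_x(z+1,z)=a_z,\qquad\pi_x(z,z)=\nu_z^x-a_z-a_{z-1}-g_z.$$
All other entries are zero. Direct summation shows that the marginals are $\nu^x$ and $\nu^{x+1}$. Nonnegativity is checked in Lemma 10.

From $(x,z)$ the chain first chooses a column and then a row $z'$.

- With probability $(1+\lambda_x)/4$ it chooses column $x+1$. It then chooses $z'$ with probability $\pi_x(z,z')/\nu_z^x$.
- If $x\ge1$, with probability $1/4$ it chooses column $x-1$. It then chooses $z'$ with probability $\pi_{x-1}(z',z)/\nu_z^x$.
- Otherwise it stays in column $x$. It then moves up with probability $u_z$, moves down with probability $v_z$, and otherwise holds.

Since $(1+\lambda_x)\sigma_x=\sigma_{x+1}$, this kernel $P$ is reversible for $m(x,z)=\sigma_x\nu_z^x$. For adjacent vertices $a,b$ we put $c_{ab}=m(a)P(a,b)$. By (F2), rescaling $m$ and $c$ by one constant gives $1\le m\le K$.

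For a vertex $a$ and a choice of column, let $\mathrm{up}(a)$ and $\mathrm{down}(a)$ be the conditional probabilities of moving one row up and one row down.

**Lemma 10.** *There is a nonincreasing function $\eta:[1,\infty)\to(0,1]$ such that the following hold if $\lambda_x\le\eta(\sigma_x)$ for all $x$. We have $\sigma_{x+1}-\sigma_x<1$ and $\pi_x\ge0$, and $P(a,b)\ge\frac1{80}$ for all $a\sim b$. Moreover, for adjacent $a,b$ and any choices of column at $a$ and at $b$:*

1. *if $b$ is one row above $a$, then $\mathrm{up}(b)\le\mathrm{up}(a)$ and $\mathrm{down}(b)\ge\mathrm{down}(a)$;*
2. *if $a$ and $b$ are in the same row, then $\mathrm{up}(a)+\mathrm{down}(b)\le1$.*

*Proof.* Each assertion involves at most four consecutive columns. By compactness, it suffices to show that the assertions eventually hold along any sequence in which the parameters $\sigma$ of these columns tend to a common finite limit and their numbers of rows are fixed. Moves to nonexistent vertices have probability exactly zero.

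*Case 1: the columns have the same number of rows.* Their profiles tend to one profile $(u,v)$, and all $g_z$ tend to zero. So in row $z$ the pair $(\mathrm{up},\mathrm{down})$ tends to $(u_z,v_z)$, for every choice of column. Strict monotonicity gives assertion 1, and (F1) gives assertion 2.

*Case 2: the number of rows changes from $n$ to $n+1$.* The profiles tend to $A_n'$ before the change and to $A_{n+1}$ after it. At the change, (F3) gives $g_z\to0$ for $z<n$ and $g_n/\nu^x_n\to\frac15$. The possible limits are therefore:

| row | up | down |
|---|---|---|
| $z<n$ | $\alpha_z$ | $\beta_z$ |
| $n$ | $0$, $\frac1{10}$ or $\frac15$ | $\frac4{15}$ or $\frac13$ (exactly $0$ if $n=1$) |
| $n+1$ | exactly $0$ | $\frac25$, or exactly $1$ |

The $\alpha_z$ decrease strictly and exceed $\frac14$. The $\beta_z$ increase strictly and are less than $\frac14$. So each inequality in assertions 1 and 2 is either strict in the limit, or holds because $\mathrm{up}=0$ exactly in row $n+1$.

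In both cases, every existing vertex of the chosen column within one row of the current vertex has limiting conditional probability at least $\frac1{10}$. Eventually these probabilities exceed $\frac1{20}$. Each available column is chosen with probability at least $\frac14$. This gives $\pi_x\ge0$ and $P(a,b)\ge\frac1{80}$. ∎

### 4.3. Proof of Theorem 3

**Choice of $\lambda$.** Put $x_0=0$. Suppose $\lambda_x$ has been chosen for $x<x_{j-1}$. Choose an integer $r_j>x_{j-1}$ so large that $j/r_j$ is at most $\eta(e^{3j}\sigma_{x_{j-1}})$ and at most every earlier $\lambda_x$. Set
$$x_j=3r_j,\qquad\lambda_x=j/r_j\quad\text{for }x_{j-1}\le x<x_j.$$
In this range $\sigma_x\le e^{3j}\sigma_{x_{j-1}}$. So Lemma 10 applies, and the graph has bounded geometry.

**Curvature.** For $a\sim b$ we couple one step from $a$ with one step from $b$. First couple the column increments by a common uniform variable, using their quantile functions. Then couple the row increments in the same way, conditionally on the chosen columns.

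If $a$ and $b$ share a column, their column increments agree. Otherwise the vertex on the right has an increment no larger than the other, because $\lambda_x$ is nonincreasing. Since increments lie in $\{-1,0,1\}$, the new columns differ by at most one.

If $a$ and $b$ are in different rows, assertion 1 of Lemma 10 gives the same conclusion for the new rows. If they share a row, assertion 2 prevents one from moving up while the other moves down.

So the new positions are always equal or adjacent. Hence $Pf(b)-Pf(a)\le1$ for every Lipschitz $f$, which implies (C).

**Doubling fails.** Let $o=(0,1)$. Every vertex in column $x\ge1$ has a neighbour in column $x-1$, so $\rho(o,(x,z))=x$. By (F2), $|B(o,r)|$ is comparable to $\sum_{x\le r}\sigma_x$. Since $\sigma_x$ is increasing,
$$\frac{\sum_{x\le3r_j}\sigma_x}{\sum_{x\le r_j}\sigma_x}\ge\frac{\sigma_{2r_j}}{\sigma_{r_j}}=\Bigl(1+\frac j{r_j}\Bigr)^{r_j}\ge1+j.$$
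This is incompatible with a bounded doubling ratio.

**Diffusivity fails.** The process $Y_t=\rho(o,X_t)$ is a submartingale. Its drift is at least $j/(4r_j)$ until the first time $T$ at which it reaches $3r_j$. Take $t=\lceil24r_j^2/j\rceil$. Optional stopping gives
$$3r_j\ge\mathbb E_oY_{t\wedge T}\ge\frac j{4r_j}\,t\,\mathbb P_o(T>t)\ge6r_j\,\mathbb P_o(T>t).$$
Thus $\mathbb P_o(T\le t)\ge\frac12$, and $\mathbb E_oY_t\ge\mathbb E_oY_{t\wedge T}\ge\frac32r_j$. Since $r_j\ge j$, we have $t\le25r_j^2/j$. Therefore $\mathbb E_oY_t/\sqrt t\ge\frac3{10}\sqrt j$, which is unbounded. ∎

## References

1. S. Bai, H. Cheng, B. Hua, *Bounded-degree graphs with nonnegative Ollivier–Ricci curvature have polynomial volume growth*, arXiv:2612.08697.
2. S. Bai, H. Cheng, B. Hua, *Harmonic functions on graphs with nonnegative Ollivier–Ricci curvature*, arXiv:2612.13096.
3. C. Brena, T. Hutchcroft, F. Münch, *Transitive graphs of non-negative Ollivier–Ricci curvature have polynomial growth*, arXiv:2512.03968v2.
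4. X. Cabré, *Nondivergent elliptic equations on manifolds with nonnegative curvature*, Comm. Pure Appl. Math. 50 (1997).
5. T. K. Carne, *A transmutation formula for Markov chains*, Bull. Sci. Math. 109 (1985).
6. K. Chen, S. Liu, Z. You, *Connectivity versus Lin–Lu–Yau curvature*, arXiv:2504.14352.
7. T. Delmotte, *Parabolic Harnack inequality and estimates of Markov chains on graphs*, Rev. Mat. Iberoamericana 15 (1999).
8. Y. Ding, S. Liu, C. Zhou, *A short proof of polynomial growth under nonnegative Ollivier–Ricci curvature*, arXiv:2612.15157.
9. Q. Guo, X. Huang, Y. C. Huang, *Nonnegative Bakry–Émery curvature on bounded-degree graphs implies volume doubling and Poincaré inequalities*, arXiv:2607.15522.
10. B. Hua, F. Münch, *Every salami has two ends*, J. Reine Angew. Math. 821 (2025).
11. D. Jerison, *The Poincaré inequality for vector fields satisfying Hörmander's condition*, Duke Math. J. 53 (1986).
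12. S. Liu, Q. Xia, *Edge-connectivity and non-negative Lin–Lu–Yau curvature*, arXiv:2508.20950.
13. F. Münch, *Ollivier curvature, isoperimetry, concentration, and log-Sobolev inequality*, arXiv preprint (2023).
14. F. Münch, R. K. Wojciechowski, *Ollivier Ricci curvature for general graph Laplacians: heat equation, Laplacian comparison, non-explosion and diameter bounds*, Adv. Math. 356 (2019).
15. Y. Ollivier, *A survey of Ricci curvature for metric spaces and Markov chains*, Adv. Stud. Pure Math. 57 (2010).
16. J. Salez, *Sparse expanders have negative curvature*, Geom. Funct. Anal. 32 (2022).
17. C. Zhou, *Pointwise subexponential growth and near-diffusive displacement on bounded-degree graphs with non-negative Ollivier–Ricci curvature*, arXiv:2607.27162.
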